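\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}[lemma]
\newtheorem{case}{Case}[lemma]
\renewcommand{\theclaim}{\arabic{claim}}
\renewcommand{\thecase}{\arabic{case}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\mad}{mad}

\title{Acyclic edge coloring of sparse graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge coloring is \emph{acyclic} if every cycle receives at least three colors, and $\chi_a'(G)$ denotes the smallest number of colors in such a coloring of $G$. The Acyclic Edge Coloring Conjecture asserts that $\chi_a'(G)\le\Delta(G)+2$. We give a short, self-contained proof of the known theorem that it holds when the maximum average degree is less than four. The proof consists of three structural lemmas and a few lines of discharging. With one more lemma, on triangles, it also gives both planar theorems of Wang and Zhang, including the bound $\Delta(G)+3$ for planar graphs without intersecting triangles.
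\end{abstract}

\section{Introduction}
Graphs in this paper are finite and have no loops or parallel edges. An \emph{acyclic edge coloring} is a proper edge coloring with no dichromatic cycle. The \emph{acyclic chromatic index} $\chi_a'(G)$ is the smallest number of colors for which $G$ has such a coloring. We write $\Delta(G)$ for the maximum degree and $[\kappa]$ for $\{1,\dots,\kappa\}$. A $d$-vertex has degree $d$, and a $d^+$-vertex has degree at least $d$.

The central problem of the subject is due to Fiam\v{c}\'{\i}k \cite{F} and to Alon, Sudakov and Zaks \cite{ASZ}.

\begin{conjecture}[AECC]
Every graph $G$ satisfies $\chi_a'(G)\le\Delta(G)+2$.
\end{conjecture}

For arbitrary graphs, Kirousis, Livieratos and Singh \cite{KLS} recently obtained the bound $3.142(\Delta(G)-1)+1$. The bound $\Delta(G)+5$ was proved for planar graphs by Shu and Lin \cite{SL}, and for $3$-degenerate graphs by Anto et al.\ \cite{ABHK}. Basavaraju and Chandran \cite{BC4} verified AECC for connected non-regular graphs of maximum degree four.

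Let $\mad(G)$ be the maximum of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. Basavaraju and Chandran \cite{BCt} showed that $\Delta(G)+3$ colors suffice when $\mad(G)<4$. The conjectured bound was then reached in \cite{H,WS}, and it is the first of the main theorems of Wang and Zhang \cite{WZ}.

\begin{theorem}[\cite{H,WS,WZ}]\label{main}
Every graph $G$ with $\mad(G)<4$ satisfies $\chi_a'(G)\le\Delta(G)+2$.
\end{theorem}

Following \cite{WZ}, call a graph $G$ with $\Delta(G)\le\kappa$ \emph{$\kappa$-deletion-minimal} if it has no acyclic edge coloring with $\kappa$ colors, while each of its proper subgraphs has one. Like Hou \cite{H} and Wang and Zhang \cite{WZ}, we apply discharging to such a graph. Most of the length of their proofs comes from three configurations, and we shorten the treatment of each.

Firstly, at a vertex with many neighbors of degree two, a greedy step replaces their cyclic recolorings and the cases that follow (Lemma~\ref{two}). The degree bound of \cite[Lemma~4]{WZ} is not needed. Secondly, for a $3$-vertex adjacent to a $4$-vertex, they examine both of its other neighbors so that each can pay half of its deficit. We show that one neighbor can pay all of it (Lemma~\ref{three}). Thirdly, their case analysis of a $5$-vertex adjacent to four $3$-vertices gives way to a count of dichromatic paths (Lemma~\ref{many}).

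Section~\ref{SL} contains these three lemmas. In Section~\ref{App} we deduce Theorem~\ref{main} and the two planar theorems of \cite{WZ}. Section~\ref{CR} records one further consequence. No result on acyclic colorings is assumed.

\section{Preliminary}
In this section and the next, $G$ is $\kappa$-deletion-minimal, $\Delta=\Delta(G)$, and
\[
k=\kappa-\Delta\ge2 .
\]
For Theorem~\ref{main} the reader may take $k=2$. The graph $G$ is connected, and its minimum degree is at least two because a pendant edge can always be colored. A vertex is \emph{small} if its degree in $G$ is at most three, and \emph{big} otherwise. It is \emph{rich} if it has at least $k+2$ big neighbors.

A \emph{coloring} always means an acyclic edge coloring of a subgraph of $G$ with colors from $[\kappa]$. A vertex $v$ \emph{sees} the colors on its edges and \emph{misses} the others; these two sets are denoted by $\U(v)$ and $C(v)$. Every vertex misses at least $k$ colors, and at least $k+1\ge3$ if one of its edges is uncolored.

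The edges of two distinct colors $\alpha,\beta$ form vertex-disjoint paths. The two ends of a maximal such path, with at least one edge, are said to be \emph{$(\alpha,\beta)$-linked}. The following three facts are standard; see \cite{BC2}.

\begin{fact}\label{link}
A vertex is $(\alpha,\beta)$-linked to at most one vertex, and to none unless it sees exactly one of $\alpha$ and $\beta$. \qed
\end{fact}

Let $vu$ be an uncolored edge and let $j\in C(v)$. A color $\beta\in\U(u)$ \emph{blocks} $j$ for $vu$ if $\beta=j$ or if $v$ and $u$ are $(\beta,j)$-linked. If no color blocks $j$, then $j$ is \emph{valid} for $vu$, that is, putting $j$ on $vu$ gives a coloring.

\begin{fact}\label{block}
If $v$ misses $\beta$, then $\beta$ blocks only itself. If $\beta$ is the color of an edge $vv'$, then $\beta$ blocks only colors seen by $v'$, and hence at most $\deg(v')-1$ colors. \qed
\end{fact}

An edge can lie on a dichromatic cycle only if its ends see a second common color. This gives the last fact.

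\begin{fact}\label{swap}
Let $vv_1$ and $vv_2$ be colored edges. If $v$ misses the colors of all other edges at $v_1$ and $v_2$, then exchanging the colors of $vv_1$ and $vv_2$ gives a coloring. \qed
\end{fact}

\section{Structural lemmas}\label{SL}
The first lemma is due to Hou \cite{H} for $k=2$, and it is a form of \cite[Lemma~3]{WZ}. We follow their argument up to the exchange of two colors. The greedy ending is what differs.

\begin{lemma}\label{two}
If $v$ is adjacent to a $2$-vertex, then either $v$ is rich, or $v$ has exactly $k+1$ big neighbors and at least two neighbors of degree three.
\end{lemma}
\begin{proof}
Let $u$ be a $2$-vertex with neighbors $v$ and $x$. No coloring of $G-u$ extends to $G$, so in each of them
\begin{equation}\label{vx}
\text{$v$ and $x$ are $(a,j)$-linked for all distinct $a\in C(x)$ and $j\in C(v)$.}
\end{equation}
Fix such a coloring and put $A=C(x)$. By \eqref{vx}, each $a\in A$ is the color of an edge $vv_a$. Since $v_a\ne x$, the vertex $v_a$ also sees all of $C(v)$, so it is big. Thus $v$ has at least $k+1$ big neighbors. In particular, all neighbors of $2$-vertices are big.

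Suppose that the lemma fails. Then $|A|=k+1$, the vertices $v_a$ are the only big neighbors of $v$, and $v$ has at most one neighbor of degree three. As long as the edges $vv_a$ carry the colors of $A$ in some order,
\begin{equation}\label{out}
\text{the colors outside $A$ together block at most two colors for any uncolored edge $vu'$.}
\end{equation}
Indeed, each of them blocks at most two by Fact~\ref{block}. If $u'$ sees two colors, then it is the only neighbor of degree three, and each of them blocks at most one.

\begin{claim}\label{paths}
In $G-u-v$, the vertices $v_a$ and $x$ are $(a,j)$-linked for all $a\in A$ and $j\notin A$.
\end{claim}
\begin{proof}
For $j\in C(v)$ this follows from \eqref{vx}. Otherwise $j$ is on an edge $vu'$ with $u'$ small. Uncolor this edge. The vertex $v$ missed at least three colors before, and by \eqref{vx} no color of $A$ blocks any of them. By \eqref{out}, we can put one of them on $vu'$. Now $v$ misses $j$, and \eqref{vx} applies to the new coloring.
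\end{proof}

Hence, in $G-u-v$, each $v_a$ sees the $\Delta-1$ colors outside $A$ and therefore no color of $A$.

We next choose two colors of $A$. If $v$ has a neighbor $z$ of degree three, let $\gamma$ be the color of $vz$, and forbid the pair $\{a,b\}\subseteq A$ whenever $z$ and $v_b$ are $(a,\gamma)$-linked in $G-u-v$. For this $z$ must see $a$, and $a$ determines $b$, so at most two pairs are forbidden. As $|A|\ge3$, some pair, say $\{1,2\}$, is not forbidden. Uncolor all edges from $v$ to $2$-vertices, and exchange the colors of $vv_1$ and $vv_2$. A dichromatic cycle would have to use $vz$ and one of these two edges, which our choice excludes.

Each $2$-vertex $u'\ne u$ adjacent to $v$ now has just one colored edge. If its color is $1$ or $2$, change it to a color outside $\{1,2\}$. This is possible because the other end misses at least two colors, at most one of which lies in $\{1,2\}$. That end is neither $x$ nor any $v_a$, so the paths of Claim~\ref{paths} are unaffected. Then put $1$ on $ux$.

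Finally, color the edges from $v$ to $2$-vertices one at a time. At each step $v$ misses at least three colors $j$, all outside $A$. A color $a\in A\setminus\{1,2\}$ blocks none of them, since $v$ is $(a,j)$-linked to $x$. The only one of these $2$-vertices that sees $1$ or $2$ is $u$, and $u$ is $(1,j)$-linked to $v_1$ rather than to $v$. So \eqref{out} leaves a valid color at every step, and all of $G$ gets colored, a contradiction.
\end{proof}

In the next lemma, the assertion about $\deg(w)$ is due to Hou, Roussel and Wu \cite{HRW}. The color pattern in Claim~\ref{rigid}, and exchanges like those below, also occur in \cite{H,WZ}. The new point is the rich neighbor.

\begin{lemma}\label{three}
Let $u$ be a $3$-vertex with neighbors $w,y,z$. If $\deg(w)\le k+2$, then $\deg(w)=k+2$ and one of $y,z$ is rich.
\end{lemma}
\begin{proof}
For a coloring of $G-u$, put $A=\U(w)$, $X=C(w)$, $Y=C(y)$ and $Z=C(z)$. Then $|A|\le k+1$, while each of $X,Y,Z$ has at least $k+1$ elements. No triple $(j,p,q)\in X\times Y\times Z$ of distinct colors can be put on $uw,uy,uz$. So for every such triple
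\begin{equation}\label{triple}
\text{$w,y$ are $(p,j)$-linked,\quad or\quad $w,z$ are $(q,j)$-linked,\quad or\quad $y,z$ are $(p,q)$-linked.}
\end{equation}
Call a pair $(p,q)\in Y\times Z$ of distinct colors \emph{admissible} if $y$ and $z$ are not $(p,q)$-linked. Call $a\in A$ \emph{locked} if $w$ and $y$ are $(a,j)$-linked for every $j\in X$. The first three claims hold for every coloring of $G-u$.

\begin{claim}\label{empty}
$X\cap Y\cap Z=\emptyset$.
\end{claim}
\begin{proof}
Suppose that $q$ lies in all three sets. Without $q$, their sizes add up to at least $(\kappa-k-2)+2k>\kappa-1$, so two of them share a color $r\ne q$. As \eqref{triple} is symmetric in $w,y,z$, we may take these two to be $Y$ and $Z$. For $s\in Z\setminus\{q,r\}$, the triple $(q,r,s)$ violates \eqref{triple} by Fact~\ref{link}, since $y$ misses $q,r$ and $z$ misses $q,r,s$.
\end{proof}

\begin{claim}\label{rigid}
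If $(p,q)$ is admissible and $q\in X$, then $Y=A$ and $p$ is locked.
\end{claim}
\begin{proof}
Let $j\in X\setminus\{p,q\}$. As $w$ misses both $q$ and $j$, \eqref{triple} shows that $w,y$ are $(p,j)$-linked. Hence $p\in A$ and $j\notin Y$. Also $q\notin Y$ by Claim~\ref{empty}. Thus $Y\subseteq A$, and comparing sizes gives $Y=A$.

It remains to show that $w,y$ are $(p,q)$-linked. Apply \eqref{triple} to $(q,p,r)$ with $r\in Z\setminus\{p,q\}$. The second alternative fails since $z$ misses $q$ and $r$. The third fails too: if $r\in A$, then $y$ misses $p$ and $r$, and if $r\in X$, then $y$ is $(p,r)$-linked to $w$. So the first holds.
\end{proof}

\begin{claim}\label{notboth}
The sets $Y$ and $Z$ are not both equal to $A$.
\end{claim}
\begin{proof}
Suppose that $Y=Z=A\supseteq\{1,2,3\}$, and let $j\in X$. Let $P$ be the set of $a\in A$ for which $w,y$ are not $(a,j)$-linked, and define $Q$ in the same way for $w,z$. Then $P\cup Q=A$ by Fact~\ref{link}, but by \eqref{triple} there are no distinct $p\in P$ and $q\in Q$. So $P$ or $Q$ is empty. In other words, a single vertex $t_j\in\{y,z\}$ is $(a,j)$-linked to $w$ for all $a\in A$.

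Let $ww_a$ be the edge at $w$ colored $a$. As $w_a\notin\{y,z\}$, the other edges at $w_a$ carry exactly the $\Delta-1$ colors of $X$. By Fact~\ref{swap} we may exchange the colors of $ww_1$ and $ww_2$, and this preserves $A$, $Y$ and $Z$. Now $t_j$ is still $(3,j)$-linked to $w$, but it is $(1,j)$-linked to $w_1$. This contradicts the previous paragraph, applied to the new coloring.
\end{proof}

Now restrict a coloring of $G-uw$ to $G-u$. The colors removed from $uy$ and $uz$ form an admissible pair $(p,q)$. We may assume that $q\in X$. Indeed, if $p\in X$, interchange $y$ and $z$. If $p,q\in A$, then by Claim~\ref{notboth} and symmetry we may assume that $Z\ne A$, so there is a color $j\in X\cap Z$. By \eqref{triple}, $y$ is $(p,j)$-linked to $w$, so $(p,j)$ is admissible and can replace $(p,q)$.

By Claim~\ref{rigid}, $p$ is locked and $Y=A$. In particular $\deg(w)=k+2$ and $|X|=\Delta-1$. For each $j\in X$, let $yy_j$ be the edge at $y$ colored $j$. Put
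\[
J=\{j\in X:\text{for every $a\in A$, the vertex $y$ is $(a,j)$-linked to a vertex that misses $j$}\}.
\]
If $j\in J$, then none of these paths stops at $y_j$, so $y_j$ sees $A\cup\{j\}$ and is big.

\begin{claim}
$q\in J$ and $|J|\ge k+1$.
\end{claim}
\begin{proof}
Let $a\in A$ and $j\in X\cap Z$. If $y$ is not $(a,j)$-linked to $z$, then it is $(a,j)$-linked to $w$ by Claim~\ref{rigid}. Hence $q\in X\cap Z\subseteq J$, and we are done if $Z\subseteq X$. Otherwise take $r\in Z\cap A$. The pair $(r,q)$ is admissible because $z$ misses both colors, so $r$ is locked. For $a\in A\setminus\{r\}$ and $j\in X$, the triple $(j,a,r)$ can then satisfy only the first alternative of \eqref{triple}. So every color of $A$ is locked, and $J=X$.
\end{proof}

Suppose that $y$ is not rich. Then $|J|=k+1$, and $y_j$ is small for all $j\in X\setminus J$. We will recolor at $y$ without changing $A$ or the color classes of $p$ and $q$. The pair $(p,q)$ then stays admissible, so Claim~\ref{rigid} still applies.

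\begin{case}
$J=X$.
\end{case}
Here $\Delta=k+2$, so each $y_j$ sees exactly $A\cup\{j\}$. Take distinct $i,j\in X\setminus\{q\}$ and exchange the colors of $yy_i$ and $yy_j$, using Fact~\ref{swap}. Now $w$ is $(p,j)$-linked to $y_j$, so $p$ is no longer locked, a contradiction.

\begin{case}
There is a color $\alpha\in X\setminus J$.
\end{case}
Since $p$ is locked, every $y_j$ sees $p$. Uncolor $yy_\alpha$. The color $p$ blocks only itself for this edge, and $y_\alpha$ sees at most one other color $\beta$. If $\beta\in A$, it blocks only itself. If $\beta\in J$, it blocks no color of $A$, by the definition of $J$. If $\beta\in X\setminus J$, it blocks only colors seen by the small vertex $y_\beta$, two of which are $\beta$ and $p$. So at most one color of $A\setminus\{p\}$ is blocked, and we can put another one on $yy_\alpha$. Now $Y\ne A$, a contradiction.
\end{proof}

The third lemma replaces both \cite[Lemma~8]{WZ} and \cite[Lemma~10]{WZ}. Its proof colors the edges at a vertex greedily, beginning with those that are obstructed by the most paths. Two auxiliary devices in it are familiar: minimizing the number of common colors (as in \cite{WZ2}) and freeing the color of an edge to a small neighbor (as in \cite{ABHK}).

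\begin{lemma}\label{many}
If $w$ has at least four small neighbors, then the degrees of its big neighbors add up to at least $\kappa$. In particular, $w$ has at least two big neighbors.
\end{lemma}
\begin{proof}
Suppose that the sum is at most $\kappa-1$. Let $w$ have $b$ big neighbors and small neighbors $u_1,\dots,u_s$. Put $N=\kappa-1-b$, so that $s\le\Delta-b\le N-1$. Fix a coloring of $G-\{wu_1,\dots,wu_s\}$; only the edges $wu_i$ will be colored or recolored. Call the $b$ colors now at $w$ \emph{heavy}, and all other colors \emph{light}.

Let $h(u_i)$ count the pairs $(a,j)$ such that $a$ is a heavy color seen by $u_i$, the color $j$ is light, and $w,u_i$ are $(a,j)$-linked in this coloring. If $a$ is on the edge $wx$, then $x$ sees $j$. By Fact~\ref{link} no pair is counted twice, so
\begin{equation}\label{sum}
h(u_1)+\dots+h(u_s)\le\sum_{x\text{ a big neighbor of }w}(\deg(x)-1)\le N .
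\end{equation}

\begin{claim}\label{stuck}
At any later stage, let $wu$ be uncolored, and let $M\subseteq C(w)$ consist of at least three colors, all blocked for $wu$. If no light color blocks two of them, then $h(u)\ge|M|-1$.
\end{claim}
\begin{proof}
The vertex $u$ sees at most two colors, and two light colors could not block all of $M$. So heavy colors block at least $|M|-1$ colors of $M$. The corresponding paths use no edge $wu_i$, so they are counted by $h(u)$.
\end{proof}

Number the small neighbors so that $h(u_1)\ge\dots\ge h(u_s)$. Let $i$ be the least index for which $wu_1,\dots,wu_i$ cannot all be colored, and put $u=u_i$. Color $wu_1,\dots,wu_{i-1}$ so that $|\U(w)\cap\U(u)|$ is as small as possible. The set $M=C(w)$ has $N+2-i\ge3$ colors, all blocked for $wu$.

\begin{case}
No light color blocks two colors for $wu$.
\end{case}
By \eqref{sum} and Claim~\ref{stuck},
\[
N\ge i\,h(u)\ge i(N+1-i)=N+(i-1)(N-i).
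\]
Since $i<N$, this forces $i=1$ and $h(u)=N$. Thus \eqref{sum} is tight and every big neighbor of $w$ contributes to $h(u)$, so $u$ sees every heavy color. It also sees a light color, because $|M|>h(u)$. Hence $b=1$, and the big neighbor has degree $N+1=\kappa-1>\Delta$, a contradiction.

\begin{case}
A light color $\alpha$ blocks two colors $p,q$ for $wu$.
\end{case}
By Fact~\ref{block}, $\alpha$ is on an edge $wu'$, and the other two edges at $u'$ are colored $p$ and $q$. Any $\beta\in M\setminus\{p,q\}$ can replace $\alpha$ on $wu'$, so by our minimal choice $u$ sees every such $\beta$. Therefore $\U(u)=\{\alpha,\beta\}$ and $M=\{\beta,p,q\}$, whence $i=s=N-1$. Uncolor $wu'$. Now $w$ misses exactly $M'=\{\alpha,\beta,p,q\}$, and $u$ and $u'$ play symmetric roles.

One of the other $s-2$ edges $wu''$ to small neighbors can be recolored from $M'$. This is clear if some $u''$ sees two colors of $M'$, since these block only themselves. Otherwise no light color blocks two colors of $M'$. If none of the edges could then be recolored, Claim~\ref{stuck} and \eqref{sum} would give $3(s-2)\le N=s+1$, although $s\ge4$.

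By symmetry, say that $wu''$ changes from $\gamma$ to $p$. Put $\gamma$ on $wu'$. This is valid, since $p$ is the only other color common to $w$ and $u'$, and $u''$ now misses $\gamma$. The vertices $w$ and $u$ have no common color, so $q$ is valid for $wu$. This contradicts the choice of $i$.
\end{proof}

\section{Applications}\label{App}
Each theorem in this paper claims a bound $\Delta(G)+k$ for a class of graphs closed under taking subgraphs. A \emph{smallest counterexample}, that is, one minimizing $|V(G)|+|E(G)|$, is therefore $(\Delta(G)+k)$-deletion-minimal.

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to show that every $\kappa$-deletion-minimal graph $G$ with $k=\kappa-\Delta(G)\ge2$ has average degree at least four. Give each vertex $v$ the charge $\deg(v)-4$, and let $\mu(v)$ be its charge after the following transfers.

\medskip\noindent\textbf{Discharging rules.}
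\begin{enumerate}[label=(R\arabic*),nosep]
\item A $2$-vertex takes $1$ from each neighbor.
\item A $3$-vertex with a rich neighbor takes $1$ from one such neighbor.
\item Any other $3$-vertex takes $1/3$ from each neighbor.
\end{enumerate}
\medskip

By Lemmas~\ref{two} and~\ref{three}, every neighbor of a small vertex has degree at least $k+2\ge4$. So small vertices give nothing and end with charge $0$. Let $v$ be a big vertex with $t$ neighbors of degree three.
\begin{enumerate}[label=(\alph*)]
\item If $v$ is rich, it gives at most $1$ to each small neighbor, so $\mu(v)\ge(k+2)-4=k-2$.
\item If $v$ is not rich and is adjacent to a $2$-vertex, then Lemma~\ref{two} gives $t\ge2$ and $\mu(v)\ge(k+1)-4+2t/3>k-2$.
\item If neither holds and $\deg(v)\le k+2$, then $v$ gives nothing by Lemma~\ref{three}, so $\mu(v)=\deg(v)-4$.
\item Otherwise $\deg(v)\ge k+3$ and $\mu(v)\ge\deg(v)-4-t/3$. This is nonnegative if $\deg(v)\ge6$. It is also nonnegative if $\deg(v)=5$, since then $t\le3$ by Lemma~\ref{many}.
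\end{enumerate}
Hence $\sum_v(\deg(v)-4)=\sum_v\mu(v)\ge0$.
\end{proof}

We turn to planar graphs. A smallest counterexample $G$ is connected, has minimum degree at least two, and is not a triangle. In a plane embedding, every face of degree at most five is therefore bounded by a cycle, and distinct $3$-faces have distinct boundaries. With $\mu$ as above, Euler's formula reads
\begin{equation}\label{euler}
\sum_{v}\mu(v)+\sum_{f}(\deg(f)-4)=-8 .
\end{equation}

\begin{theorem}[Wang and Zhang \cite{WZ}]
Let $G$ be a planar graph in which no triangle shares an edge with another cycle of length at most four, and no $5$-cycle has more than three edges that lie in triangles. Then $\chi_a'(G)\le\Delta(G)+2$.
\end{theorem}
\begin{proof}
In a smallest counterexample, the first sum in \eqref{euler} is nonnegative. For the second we use the face rule of \cite{WZ}: each face $f$ starts with $\deg(f)-4$, and each $3$-face takes $1/3$ across each of its edges. Only faces of degree at least five pay. A $5$-face pays at most $1$, and a face of degree $d\ge6$ pays at most $d/3\le d-4$. So the second sum is nonnegative too, a contradiction.
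\end{proof}

\begin{theorem}[Wang and Zhang \cite{WZ}]\label{disjoint}
Every planar graph $G$ whose triangles are pairwise vertex-disjoint satisfies $\chi_a'(G)\le\Delta(G)+3$.
\end{theorem}

Shu, Lin and Miyano \cite{SLM} later lowered this bound to $\Delta(G)+2$ by a much longer argument, which we do not reprove. Both \cite{WZ} and \cite{SLM} rely on the theorem that $4$-regular graphs satisfy AECC. We need only the following lemma. It is known even for $k\ge2$ (see \cite[Lemma~12]{WZ}, where it is quoted from earlier work), but for $k\ge3$ it has a short direct proof.

\begin{lemma}\label{tri}
Let $G$ be $\kappa$-deletion-minimal with $\kappa\ge\Delta(G)+3\ge8$. Then no triangle of $G$ consists of three $4$-vertices.
\end{lemma}
\begin{proof}
Let $T=xyz$ be such a triangle. Color $G-E(T)$ so that $W=\U(x)\cup\U(y)\cup\U(z)$ is as large as possible. Call a color \emph{fresh} if it is outside $W$, and \emph{shared} if at least two vertices of $T$ see it. It suffices to find distinct colors for the three edges of $T$, each valid on its own and at least two of them fresh. Indeed, a dichromatic cycle through two edges of $T$ would have both its colors in $W$.

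\begin{claim}\label{safe}
Let $vv_1,vv_2$ be the colored edges at a vertex $v$ of $T$, and let the color of $vv_1$ be shared. If $v_1$ misses a fresh color $j$, then $j$ is valid for both edges of $T$ at $v$. Moreover, $v_2$ sees $j$, and $v_1$ sees the color $\beta$ of $vv_2$.
\end{claim}
\begin{proof}
Recoloring $vv_1$ with $j$ would enlarge $W$, so it must create a dichromatic cycle. Hence $v$ is $(\beta,j)$-linked to $v_1$. All the assertions follow, by Facts~\ref{link} and~\ref{block}.
\end{proof}

\begin{case}
At most one color is shared.
\end{case}
If none is shared, give $xy$ a color of $\U(z)$ and give the other two edges fresh colors. So let $\alpha$ be the only shared color. There are at least three fresh colors, and by Fact~\ref{link} each is invalid for at most one edge of $T$. Hall's theorem finishes the proof unless some edge, say $xy$, has no valid fresh color. In that case all fresh colors are valid for $xz$ and $yz$, and both $x$ and $y$ see $\alpha$. Let $xx'$ be the edge at $x$ colored $\alpha$. The vertex $x'$ misses at least three colors, of which at most two are seen by $x$ or $y$. A remaining one is valid for $xy$.

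\begin{case}
At least two colors are shared.
\end{case}
Some vertex of $T$ sees two shared colors, say $1$ on $xx_1$ and $2$ on $xx_2$. Then $W=\U(y)\cup\U(z)$, so $|W|\le4$. Let $S_i$ be the set of fresh colors missed by $x_i$. By Claim~\ref{safe}, the sets $S_1,S_2$ are disjoint, and their colors are valid for $xy$ and $xz$.

Suppose first that both are nonempty. If $|W|=4$, then $y$ and $z$ have no common color, so we color $xy$ from $S_1$, color $xz$ from $S_2$, and give $yz$ a third fresh color. Let $|W|\le3$. Each $x_i$ sees $1$ and $2$ by Claim~\ref{safe}, so $|S_i|\ge2$. One of $y,z$ has an edge colored $1$, whose other end must miss a fresh color. This color is valid for $yz$, and two other colors of $S_1\cup S_2$ serve for $xy$ and $xz$.

Now suppose, by symmetry, that $S_1=\emptyset$. Then $|W|=4$ and $C(x_1)=W\setminus\{1\}$. Say $\U(y)=\{2,c\}$. Since $x_1$ misses $2$, we may give $xx_1$ the color $c$, and $W$ does not change. Now $\U(x)=\U(y)$ is disjoint from $\U(z)$, so all fresh colors are valid for $xz$ and $yz$. Take $j\in C(x_2)\setminus\U(x)$. If $j$ is fresh, it is valid for $xy$ by Claim~\ref{safe}. Otherwise $x_1$ misses $j$ as well, and $j$ is valid for $xy$ by Fact~\ref{block}.
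\end{proof}

\begin{proof}[Proof of Theorem~\ref{disjoint}]
Let $G$ be a smallest counterexample, so that $k=3$. If $\Delta(G)\le4$, then $\mad(G-e)<4$ for any edge $e$, because $G$ is connected. As in \cite{BC4}, we can then apply Theorem~\ref{main} to $G-e$ and give $e$ a new color. So $\Delta(G)\ge5$, and Lemma~\ref{tri} applies.

Let $v$ be a $5^+$-vertex on a triangle. Small vertices are pairwise nonadjacent, so $v$ has $t\le\deg(v)-1$ neighbors of degree three. The estimates (a)--(d) give $\mu(v)\ge1$, except possibly in (d) with $\deg(v)=6$ and $t\ge4$. In this exceptional case, Lemma~\ref{many} shows that $v$ has exactly two big neighbors, whose degrees add up to at least $\kappa\ge9$. So $\mu(v)\ge2/3$, and $v$ is not adjacent to two $4$-vertices.

A triangle with two $5^+$-vertices thus carries charge at least $4/3$. Any other triangle has no small vertex, since the neighbors of small vertices are $5^+$-vertices. By Lemma~\ref{tri} it consists of two $4$-vertices and a $5^+$-vertex, which cannot be exceptional. Hence every triangle carries charge at least $1$. The triangles are vertex-disjoint and $\mu\ge0$, so $\sum_v\mu(v)$ is at least the number of $3$-faces. This contradicts \eqref{euler}.
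\end{proof}

\section{Concluding remarks}\label{CR}
Wang and Zhang \cite{WZ} close with a result on graphs whose $3^+$-vertices are independent. Its proof is already short, and we have not revisited it. Anto, Basavaraju and Kulamarva \cite{ABK} verified AECC for graphs whose $4^+$-vertices are independent. Since Lemma~\ref{many} places no upper bound on $\deg(w)$, the latter statement extends at no extra cost.

\begin{theorem}
If every $4^+$-vertex of $G$ is adjacent to at most one other $4^+$-vertex, then $\chi_a'(G)\le\Delta(G)+2$.
\end{theorem}
\begin{proof}
A smallest counterexample has a small vertex $u$ and no rich vertex. By Lemma~\ref{two}, $u$ is a $3$-vertex, and by Lemma~\ref{three}, its neighbors are $5^+$-vertices. Each of them has at least four small neighbors and at most one big neighbor, contrary to Lemma~\ref{many}.
\end{proof}

\end{document}
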